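\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Prop}{\mathbb{P}}
\newcommand{\btrue}{\mathsf{tt}}
\newcommand{\bfalse}{\mathsf{ff}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lE}{\mathsf{E}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\MPL}{\mathsf{MP}_{\mathsf{L}}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\ST}{\mathsf{S}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\QKL}{\mathsf{QKL}}
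\newcommand{\FAN}{\mathsf{FAN}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WKLD}{\mathsf{WKL}_{\mathcal D}}
\newcommand{\WLEM}{\mathsf{WLEM}}
\newcommand{\WLEMS}{\mathsf{WLEMS}}
\newcommand{\Lif}{\mathsf{Lif}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\dto}{\mathbin{\dot\to}}
\newcommand{\dor}{\mathbin{\dot\lor}}
\newcommand{\dand}{\mathbin{\dot\land}}
\newcommand{\dbot}{\dot\bot}
\newcommand{\dneg}{\dot\neg}
\newcommand{\dall}{\dot\forall}
\newcommand{\dex}{\dot\exists}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\res}{{\upharpoonright}}

\title{Completeness for Full First-Order Logic\\ Classified in Constructive Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact assumptions needed in constructive type theory to prove first-order logic with all connectives complete.
The classification covers classical logic with Tarski semantics and intuitionistic logic with Kripke semantics, for finite, enumerable, and arbitrary theories, standard and exploding falsity, and propositional and Boolean models.
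Besides Markov's Principle and Excluded Middle, the assumptions are forms of Weak K\H{o}nig's Lemma and of the Fan Theorem, whose paths are total relations in the case of propositional models.
Over higher-order arithmetic, we further show that completeness for exploding models is unprovable but consistent with Church's Thesis, hence strictly weaker than the Fan Theorem, and that completeness for standard models and finite contexts is not equivalent to any set of arithmetical sentences.
\end{abstract}

\section{Introduction}

A completeness theorem turns a proof that a formula holds in all models into a formal derivation.
In a constructive meta-theory, this step has a price that depends on the connectives, on the complexity of the theory, and on the notion of model.
Constructive type theory with an impredicative universe of propositions is well suited to measuring this price, because it keeps logical principles apart from choice principles.

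Forster, Kirst, and Wehr~\cite{FKW} carried out such an analysis for the $\to,\forall,\bot$-fragment.
They show that Tarski completeness for finite contexts, enumerable theories, and arbitrary theories is equivalent to Markov's Principle for a model of computation ($\MPL$), Markov's Principle ($\MP$), and Excluded Middle ($\EM$), respectively.
No assumption is needed for \emph{exploding} models, in which falsity may hold.
For models with Boolean truth values and arbitrary theories, Weak K\H{o}nig's Lemma ($\WKL$) is needed in addition to $\EM$.
They leave three questions on model-theoretic semantics open~\cite[Section 6.2]{FKW}.
What is the strength of completeness for Boolean models if the theory is finite or enumerable?
What is it for such theories once all connectives are present?
And can the Fan Theorem, on which Veldman's proof~\cite{Veldman} relies, be avoided for full intuitionistic logic by using Kripke models with propositional truth values?

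For arbitrary theories, Herbelin and Kirst~\cite{HK} have since identified the cost of disjunction in standard Tarski models as a principle called weak excluded middle shift ($\WLEMS$).
For smaller theories this gives only an upper bound.
For exploding models, Herbelin and Ilik~\cite{HI} conjecture a characterisation involving a related double negation shift.

We answer the three questions with one classification, which is the same for classical and for intuitionistic logic.
Its main ingredient is to let a path through the binary tree be a \emph{total relation} between positions and bits.
Boolean models correspond to ordinary paths, and propositional models to relational ones.
Completeness for standard models is then equivalent to $\MPL$, $\MP$, or $\EM$ together with a doubly negated K\H{o}nig's Lemma.
Completeness for exploding propositional models is equivalent to the Fan Theorem for relational paths.

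Under countable choice the two kinds of path are interchangeable.
Without it they are not, even if unique choice is available: we show that the relational Fan Theorem holds for arbitrary bars in Lifschitz realisability, where every function is recursive and the ordinary Fan Theorem fails.
Thus the Fan Theorem can be avoided in Veldman's theorem, although some assumption remains necessary.

\medskip\noindent\textbf{Contributions.}
Firstly, we characterise model existence, completeness up to double negation, completeness, and exploding completeness for the full syntax, for both logics and all three classes of theories (Theorem~\ref{thm:main}).
Secondly, we show that the three classes differ in strength, and that completeness for enumerable theories needs neither $\WLEMS$ nor $\WKL$ for decidable trees (Theorem~\ref{thm:choice}).
Thirdly, we prove exploding completeness for arbitrary theories consistent with Church's Thesis and $\MP$ (Theorem~\ref{thm:lif}).
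Finally, we show that no arithmetical principle can play the role for the full syntax that $\MPL$ plays for the fragment (Theorem~\ref{thm:nogo}).
The classification is proved in the type theory of~\cite{FKW}.
The other three results are proved for intuitionistic higher-order arithmetic, by means of toposes.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelims} fixes the completeness statements and the principles on paths.
Section~\ref{sec:completeness} translates theories into sets of Boolean lists and back, and derives the classification.
Section~\ref{sec:separations} separates the principles.
Section~\ref{sec:discussion} discusses related and future work.

\section{Syntax, Semantics, Paths}
\label{sec:prelims}

Our meta-theory is that of~\cite{FKW}, with its impredicative universe $\Prop$ of propositions and without any axiom of choice.
Sets are predicates.
A set is \emph{decidable} if it has a characteristic function into $\Bool=\{\btrue,\bfalse\}$, and \emph{enumerable} if it is listed by a function from $\Nat$ into an option type.
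Knowing $\forall n.\,p\,n\lor\neg p\,n$ does not provide a decider for $p$.
When proving a proposition, however, we may make finitely many case distinctions and pick finitely many witnesses.
A proposition $P$ is \emph{stable} if $\neg\neg P\to P$.

For lists we write $|u|$ for the length, $u_i$ for the entries, $ub$ for the extension of $u$ by $b$, and $v\pre u$ for the prefix order.
The first $n$ values of a sequence $f$ form the list $f\res n$.
Boolean lists are coded by $\code{[\,]}:=0$ and $\code{ub}:=s_b\code u$, where $s_\btrue\,y:=2y+1$ and $s_\bfalse\,y:=2y+2$.

\subsection{Syntax and Deduction}

The symbols of a signature form enumerable types with decidable equality.
Formulas are built from atoms with $\dbot,\dto,\dand,\dor,\dall,\dex$, and variables are de Bruijn indices.
We write $\theta[\sigma]$ for the application of a substitution and $\theta[t]$ for the instance of $\dall\theta$ or $\dex\theta$ at $t$.
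The sequence $t;\sigma$ starts with $t$ and continues with $\sigma$.
A \emph{context} $\Gamma$ is a list of formulas and a \emph{theory} $\TT$ is a set of formulas; both may have free variables.
The disjunction of a list $\Delta$ is $\bigvee\Delta$, with $\bigvee[\,]:=\dbot$.

Intuitionistic and classical natural deduction are written $\vdash_i$ and $\vdash_c$, and $\vdash$ stands for either.
On contexts, both are enumerable and closed under weakening and substitution~\cite[Section 2]{FKW}.
Hence the usual rules for $\dall$-introduction and $\dex$-elimination with a fresh variable are available.
We write $\TT\vdash\phi$ if $\Gamma\vdash\phi$ for some $\Gamma\subseteq\TT$.

\begin{definition}
We distinguish three \emph{levels} $\lL$, $\lE$, and $\lA$.
\begin{itemize}
\item Contexts have level $\lL$, enumerable theories have level $\lE$, and all theories have level $\lA$.
\item A set $B$ of Boolean lists has level $\lE$ if there is $g:\Nat\times\Nat\to\Nat$ with $B\,u\leftrightarrow\exists k.\,g(\code u,k)=0$ for all $u$. It has level $\lL$ if $g$ can be taken primitive recursive. All sets have level $\lA$.
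\item A proposition $P$ has level $\ell$ if the set $\lambda u.\,P$ does.
\end{itemize}
The principle $\ST_\ell$ states that all propositions of level $\ell$ are stable.
\end{definition}

So the sets of level $\lE$ are the enumerable ones, and those of level $\lL$ are the recursively enumerable ones.
The principles $\ST_\lA$ and $\ST_\lE$ are equivalent to $\EM$ and $\MP$.
By Kleene's normal form theorem, $\ST_\lL$ is equivalent to the stability of the halting problem, which is $\MPL$.

\subsection{Tarski and Kripke Semantics}

\begin{definition}
A \emph{Tarski model} $\MM$ interprets function symbols as operations on a type $D$, predicate symbols as $\Prop$-valued relations on $D$, and $\dbot$ as a proposition.
Satisfaction $\MM\vDash_\rho\theta$ for $\rho:\Nat\to D$ reads every other connective as its counterpart in $\Prop$.
We require Tarski models to be \emph{classical}, that is, to satisfy all instances of Peirce's law.

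A \emph{Kripke model} $\KK$ has a preorder $\preceq$ of worlds and interprets function symbols as operations on a type $D$.
Monotonically in $w$, it provides a set $D_w\subseteq D$ closed under these operations, a relation $P_w$ for each predicate symbol, and a proposition $\bot_w$.
For $\rho$ with values in $D_w$, forcing $w\Vdash_\rho\theta$ is given by $P_w$ and $\bot_w$ on atoms and $\dbot$, commutes with $\dand$ and $\dor$, and satisfies
\begin{align*}
w\Vdash_\rho\theta\dto\theta' &~:=~ \forall v\succeq w.\ v\Vdash_\rho\theta\to v\Vdash_\rho\theta'\\
w\Vdash_\rho\dall\theta &~:=~ \forall v\succeq w.\,\forall a\in D_v.\ v\Vdash_{a;\rho}\theta\\
w\Vdash_\rho\dex\theta &~:=~ \exists a\in D_w.\ w\Vdash_{a;\rho}\theta.
\end{align*}
\end{definition}

Unlike for the fragment, the domains have to grow: under $\EM$, models with a constant domain validate the intuitionistically unprovable distribution of $\dall$ over $\dor$.

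To treat both semantics at once, we call a pair $(\MM,\rho)$ or a triple $(\KK,w,\rho)$ a \emph{point} $m$ of the model and write $m\vDash\theta$.
Tarski models always go with $\vdash_c$ and Kripke models with $\vdash_i$.
A model is \emph{standard} if $\dbot$ is false in it, at all worlds in the Kripke case.
It is \emph{exploding} if every point satisfying $\dbot$ satisfies all formulas.
Standard models are exploding, and deduction is sound for exploding models by the usual induction.

As in~\cite{FKW}, a model is \emph{decidable} if its interpretation of predicates is decidable, and \emph{omniscient} if its satisfaction relation is.
The word \emph{Boolean} will stand for either of these two classes, and all results hold for both readings.
If no such restriction is made, we speak of \emph{propositional} models.

\begin{definition}\label{def:statements}
Fix a logic, a level $\ell$, and one of the classes of models.
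The following statements range over all signatures, all theories $\TT$ of level $\ell$, and all formulas $\phi$.
\begin{itemize}
\item \emph{Model existence:} if $\TT\nvdash\phi$, some point of a standard model satisfies $\TT$ but not $\phi$.
\item \emph{Quasi-completeness:} $\TT\vDash\phi$ implies $\neg\neg(\TT\vdash\phi)$.
\item \emph{Completeness:} $\TT\vDash\phi$ implies $\TT\vdash\phi$.
\item \emph{Exploding completeness:} $\TT\vDash_e\phi$ implies $\TT\vdash\phi$.
\end{itemize}
Here $\TT\vDash\phi$ and $\TT\vDash_e\phi$ say that $m\vDash\TT$ implies $m\vDash\phi$ for all points of standard and of exploding models in the class, respectively.
\end{definition}

\subsection{Relational Paths}

\begin{definition}
A \emph{path} is a relation $R:\Nat\to\Bool\to\Prop$ with $R\,n\,\btrue\lor R\,n\,\bfalse$ for all $n$.
It is \emph{Boolean} if it is the graph of a function.
A list $u$ is \emph{along} $R$, written $u\prec R$, if $R\,i\,u_i$ for all $i<|u|$.
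The path \emph{meets} a set $B$ if some $u\prec R$ is in $B$, and \emph{avoids} $B$ if it does not meet it.
The set $B$ is \emph{uniform} if there is $N$ such that every list of length $N$ has a prefix in $B$.
\end{definition}

\begin{definition}
The following principles range over all sets $B$ of level $\ell$.
\begin{itemize}
\item $\KL^r_\ell$: if $B$ is not uniform, then some path avoids $B$.
\item $\QKL^r_\ell$: if $B$ is not uniform, then $\neg\neg$(some path avoids $B$).
\item $\FAN^r_\ell$: if every path meets $B$, then $B$ is uniform.
\end{itemize}
Replacing ``path'' by ``Boolean path'' gives $\KL^b_\ell$, $\QKL^b_\ell$, and $\FAN^b_\ell$.
\end{definition}

We call a set \emph{monotone} if it is closed under extension of lists.

\begin{lemma}\label{lem:normal}
For every $B$ there is a monotone $B'$ that is met by the same paths and is uniform iff $B$ is.
It can be taken decidable if $B$ has level $\lE$, and primitive recursive if $B$ has level $\lL$.
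In particular, the uniformity of a set of level $\ell$ is a proposition of level $\ell$.
\end{lemma}
\begin{proof}
At level $\lA$, close $B$ under extension.
Otherwise let $B'u:=\exists v\pre u.\,\exists k\le|u|.\,g(\code v,k)=0$.
The claims hold because a list along a path can be extended along it to any greater length, and because finitely many witnesses $k$ have a maximum.
\end{proof}

Hence $\KL^b_\lE$ is Weak K\H{o}nig's Lemma for decidable trees ($\WKLD$), while $\FAN^b_\lE$ and $\FAN^b_\lA$ are the decidable and the full Fan Theorem for the binary tree.

Given a monotone $B$, call $u$ \emph{secured} if for some $k$ all extensions of $u$ by $k$ bits are in $B$.
Members of $B$ are secured, $u$ is secured if $u\btrue$ and $u\bfalse$ are, and $[\,]$ is secured iff $B$ is uniform.

\begin{lemma}\label{lem:leftmost}
Let $B$ be monotone and not uniform.
If $\neg(u\text{ is secured})\lor\neg\neg(u\text{ is secured})$ for all $u$, then some path avoids $B$.
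\end{lemma}
\begin{proof}
Define a set $\Lambda$ inductively.
It contains $[\,]$, and with $u$ it contains $u\btrue$ if $\neg(u\btrue$ is secured$)$, and $u\bfalse$ if $\neg\neg(u\btrue$ is secured$)$.
By induction on $n$, there is exactly one list of length $n$ in $\Lambda$, and it is not secured.
So $R\,n\,b:=\exists u.\,|u|=n\land ub\in\Lambda$ is a path.
All lists along $R$ are in $\Lambda$, hence outside $B$.
\end{proof}

We recall $\WLEM:=\forall P.\,\neg P\lor\neg\neg P$ and, from~\cite{HK}, $\WLEMS:=\forall p:\Nat\to\Prop.\,\neg\neg\forall n.\,\neg p\,n\lor\neg\neg p\,n$.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item Each Boolean principle implies its relational version. The converses hold under countable choice.
\item Under $\MP$, the principles $\QKL^b_\lE$ and $\FAN^b_\lE$ are equivalent.
\item $\KL^r_\lA$ is equivalent to $\WLEM$, and $\QKL^r_\lA$ is equivalent to $\WLEMS$.
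\end{enumerate}
\end{fact}
\begin{proof}
(1) Boolean paths are paths, and under countable choice every path contains a Boolean one.

(2) Under $\MP$, for $B$ of level $\lE$, both uniformity and being met by a given Boolean path are stable. So the two principles are contrapositives of each other.

(3) Lemmas~\ref{lem:normal} and~\ref{lem:leftmost} give the implications from right to left.
Conversely, given $p$, let $B\,u$ state that for some $i<|u|$ we have $u_i=\btrue\land p\,i$ or $u_i=\bfalse\land\neg p\,i$.
This set is not uniform, since to derive a contradiction we may decide $p\,i$ for all $i<N$.
If $R$ avoids $B$, then $R\,n\,\btrue$ implies $\neg p\,n$ and $R\,n\,\bfalse$ implies $\neg\neg p\,n$.
\end{proof}

\section{Completeness for the Full Syntax}
\label{sec:completeness}

The usual proof of Kripke completeness extends a theory to a prime theory, and extends the result again whenever an implication or a universal formula has to be refuted.
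A prime theory obtained from a relational path need not be enumerable, so a principle of level $\lL$ or $\lE$ cannot be applied a second time.
We therefore let a single path describe all worlds of the model at once.
The root world will also serve as the Tarski model.

\subsection{From Theories to Sets of Lists}

Fix a logic $\vdash$, a theory $\TT$, and a formula $\phi$.
A \emph{world} is a list of formulas, and the empty world is $\epsilon$.
The world $w\chi$ is meant to refute $\chi$ if $\chi$ fails at $w$.

We fix an injective numbering $\#(w,\theta)$ of the pairs of a world and a formula, with decidable range and an inverse on that range, such that $\#(w,\theta)$ exceeds all free variables of $\theta$.
For instance, pair the least index of $(w,\theta)$ in an enumeration with a strict bound on these variables.
We reserve the variables
\[h(w,\theta):=3\cdot\#(w,\theta)+1\qquad\text{and}\qquad e(w,\theta):=3\cdot\#(w,\theta)+2\]
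as witnesses for $\dex$ and counterexamples to $\dall$.
To keep them apart from the variables of $\TT$ and $\phi$, we set $\theta^\circ:=\theta[\lambda k.\,3k]$.
By substitution, $\Gamma^\circ\vdash\phi^\circ$ implies $\Gamma\vdash\phi$.

The variables \emph{visible at} $w$ are all $3k$, all $h(v,\theta)$ with $v\pre w$, and all $e(v,\theta)$ with $v\theta\pre w$.
A term or formula \emph{lives at} $w$ if its free variables are visible at $w$.
This is decidable and monotone in $w$.
A \emph{label} is a pair $(w,\theta)$ such that $\theta$ lives at $w$, and we identify it with its number.

\begin{definition}
The \emph{clauses} of $\TT$ and $\phi$ are the following pairs $L\rhd L'$ of lists of labels, where $(w,\Gamma)$ lists the pairs $(w,\theta)$ with $\theta\in\Gamma$.
\[
\begin{array}{lr@{~\rhd~}ll}
(\mathrm{Ded}) & (w,\Gamma) & (w,\Delta) & \text{if }\Gamma\vdash\bigvee\Delta\\
(\mathrm{Mon}) & (w,\theta) & (w\chi,\theta)\\
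(\mathrm{Ex}) & (w,\chi) & (w,\theta[h(w,\chi)]) & \text{if }\chi=\dex\theta\\
(\mathrm{Imp}_1) & [\,] & (w,\chi),(w\chi,\theta) & \text{if }\chi=\theta\dto\theta'\\
(\mathrm{Imp}_2) & (w\chi,\theta') & (w,\chi) & \text{if }\chi=\theta\dto\theta'\\
(\mathrm{All}) & (w\chi,\theta[e(w,\chi)]) & (w,\chi) & \text{if }\chi=\dall\theta\\
(\mathrm{Hyp}) & [\,] & (\epsilon,\theta^\circ) & \text{if }\theta\in\TT\\
(\mathrm{Goal}) & (\epsilon,\phi^\circ) & [\,]
\end{array}
\]
A Boolean list or sequence \emph{violates} $L\rhd L'$ if it is defined and equal to $\btrue$ at all positions in $L$, and defined and equal to $\bfalse$ at all positions in $L'$.
The set $B_{\TT,\phi}$ consists of the lists violating some clause.
\end{definition}

\begin{lemma}\label{lem:finite}
If $B_{\TT,\phi}$ is uniform, then $\TT\vdash\phi$.
\end{lemma}
\begin{proof}
Picking a violated clause for each list of length $N$, we get a finite list $K$ of instances of the clause schemes such that every $\beta:\Nat\to\Bool$ violates one of them.
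Let $\Gamma_0\subseteq\TT$ list the formulas used in the instances of (Hyp).
Let $W$ be a finite prefix-closed set containing $\epsilon$ and the worlds of all these instances.

Call a pair $(\Gamma,\Delta)$ \emph{open} if $\Gamma\vdash\bigvee\Delta$ implies $\TT\vdash\phi$.
Given an open pair and a formula $\theta$, in proving $\TT\vdash\phi$ we may assume that one of $(\theta::\Gamma,\Delta)$ and $(\Gamma,\theta::\Delta)$ is open.
Indeed, suppose that $\TT\vdash\phi$ follows from the openness of either pair.
It then suffices to show the first pair open, so assume $\theta::\Gamma\vdash\bigvee\Delta$.
Now it suffices to show the second pair open, so assume also $\Gamma\vdash\theta\dor\bigvee\Delta$.
Together these give $\Gamma\vdash\bigvee\Delta$ and hence $\TT\vdash\phi$.

Using this splitting finitely often, we construct for each $w\in W$, parents first, an open pair $(\Gamma_w,\Delta_w)$ of lists of formulas living at $w$.
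At $\epsilon$ we start from the open pair $(\Gamma_0^\circ,[\phi^\circ])$.
At $w=v\chi$ we start from
\[
\begin{array}{ll}
(\theta::\Gamma_v,\ [\theta']) & \text{if }\chi=\theta\dto\theta'\text{ and }\chi\in\Delta_v,\\
(\Gamma_v,\ [\theta[e(v,\chi)]]) & \text{if }\chi=\dall\theta\text{ and }\chi\in\Delta_v,\\
(\Gamma_v,\ [\,]) & \text{otherwise.}
\end{array}
\]
In each case a derivation for the new pair yields $\Gamma_v\vdash\bigvee\Delta_v$, so the new pair is open.
The second case uses that $e(v,\chi)$ is not visible at $v$ and therefore fresh for $\Gamma_v$ and $\chi$.

Next we treat the labels $(w,\chi)$ occurring in $K$, once each and in increasing order of their numbers.
We add $\chi$ to a side on which the pair stays open.
If $\chi=\dex\theta$ is added on the left, we add $\theta[h(w,\chi)]$ on the left as well.
This keeps the pair open by $\dex$-elimination, provided that $h(w,\chi)$ is fresh.
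It does not occur in the starting pair, whose variables are multiples of $3$, visible at the parent of $w$, or of the form $e(\cdot,\cdot)$.
It also exceeds all free variables of the formulas added so far at $w$, including $\chi$ and the earlier witnesses.
This completes the construction.

If some $\Gamma_w$ and $\Delta_w$ share a formula, openness gives $\TT\vdash\phi$.
Otherwise, let $\beta$ be $\btrue$ exactly at the labels $(w,\theta)$ with $w\in W$ and $\theta\in\Gamma_w$.
At a label $(w,\theta)$ occurring in $K$, it is $\bfalse$ iff $\theta\in\Delta_w$.
Thanks to the added witnesses, $\beta$ violates no instance of (Ex) in $K$.
By the choice of the starting pairs, it violates no instance of (Mon), $(\mathrm{Imp}_1)$, $(\mathrm{Imp}_2)$, (All), (Hyp), or (Goal) in $K$.
So it violates an instance of (Ded).
Then $\Gamma\vdash\bigvee\Delta$ for some $\Gamma\subseteq\Gamma_w$ and $\Delta\subseteq\Delta_w$, and openness gives $\TT\vdash\phi$.
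\end{proof}

\begin{lemma}\label{lem:model}
Let $R$ be a path and $F$ a proposition that holds if $R$ meets $B_{\TT,\phi}$.
There is a point $m$ of an exploding model interpreting $\dbot$ as $F$ such that $m\vDash\TT$, and $m\vDash\phi$ implies $F$.
If $R$ is Boolean and $F$ is $\bot$, the model is standard, decidable, and omniscient.
\end{lemma}
\begin{proof}
Let $X\,a:=F\lor R\,a\,\btrue$.
We first show for every clause $L\rhd L'$:
\[\text{if $X$ holds on all of $L$, then $F$ holds or $X$ holds somewhere on $L'$.}\tag{$*$}\]
By finitely many case distinctions we may assume $R\,a\,\btrue$ for all $a\in L$ and, by totality, $R\,a\,\bfalse$ for all $a\in L'$.
If $L$ and $L'$ overlap, we are done.
Otherwise we fill the remaining positions using totality and obtain a list along $R$ that violates the clause, so $F$ holds.

Let $X_w$ be the set of formulas $\theta$ living at $w$ with $X(w,\theta)$.
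As $F$ implies that $X$ holds everywhere, $(*)$ applied to (Ded), (Mon), and (Ex) gives:
\begin{enumerate}
\item[(a)] $X_w$ contains all its consequences living at $w$, contains $\dbot$ iff $F$ holds, and contains a disjunct of each of its disjunctions.
\item[(b)] $X_w\subseteq X_v$ whenever $w\pre v$.
\item[(c)] If $\dex\theta\in X_w$, then $\theta[t]\in X_w$ for some $t$ living at $w$.
\end{enumerate}

\emph{Kripke semantics.}
Order the worlds by $\pre$, let $D$ be the algebra of terms, and let $D_w$ contain the terms living at $w$.
Set $P_w\,\vec t:=(P\,\vec t\in X_w)$ and $\bot_w:=F$.
By induction on $\theta$, for all $w$ and all $\sigma$ with values in $D_w$, we prove
\[w\Vdash_\sigma\theta\quad\text{iff}\quad\theta[\sigma]\in X_w.\]
Atoms hold by definition, and the cases $\dbot,\dand,\dor,\dex$ follow from (a) and (c).
For $\dto$ and $\dall$, the direction from right to left follows from (a) and (b).

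Suppose $w\Vdash_\sigma\theta\dto\theta'$ and let $\chi:=(\theta\dto\theta')[\sigma]$.
By $(\mathrm{Imp}_1)$, either $\chi\in X_w$ or $\theta[\sigma]\in X_{w\chi}$.
In the second case the inductive hypotheses give $w\chi\Vdash_\sigma\theta$ and then $\theta'[\sigma]\in X_{w\chi}$, so $\chi\in X_w$ by $(\mathrm{Imp}_2)$.

Suppose $w\Vdash_\sigma\dall\theta$ and let $\chi:=(\dall\theta)[\sigma]$ and $x:=e(w,\chi)$.
Since $x\in D_{w\chi}$, we have $w\chi\Vdash_{x;\sigma}\theta$.
So $\theta[x;\sigma]$, which is the instance of $\chi$ at $x$, is in $X_{w\chi}$.
Thus $\chi\in X_w$ by (All).

\emph{Tarski semantics.}
Here $\vdash$ is $\vdash_c$.
Let $\MM$ consist of the terms living at $\epsilon$, with $P\,\vec t$ interpreted as $P\,\vec t\in X_\epsilon$ and $\dbot$ as $F$.
We prove that $\MM\vDash_\sigma\theta$ iff $\theta[\sigma]\in X_\epsilon$.
Only the last two arguments change, and we omit $\sigma$ from the notation.

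Suppose $\MM\vDash\theta\dto\theta'$.
As $\vdash_c\theta\dor(\theta\dto\theta')$, by (a) we may assume $\theta\in X_\epsilon$.
Then $\theta'\in X_\epsilon$ by induction, so $\theta\dto\theta'\in X_\epsilon$.

Suppose $\MM\vDash\dall\theta$.
As $\vdash_c\dall\theta\dor\dex\dneg\theta$, by (a) and (c) we may assume $\dneg\theta[t]\in X_\epsilon$ for some $t$ in the domain.
By induction also $\theta[t]\in X_\epsilon$, so $\dall\theta\in X_\epsilon$ by (a).

The model is classical, since $X_\epsilon$ contains all instances of Peirce's law living at $\epsilon$.

\emph{Conclusion.}
In both cases the equivalence shows that the model is exploding.
Let $m$ be given by the assignment $\lambda k.\,3k$, at the world $\epsilon$ in the Kripke case.
Then $m\vDash\theta$ iff $\theta^\circ\in X_\epsilon$, and the claims on $\TT$ and $\phi$ follow from (Hyp) and (Goal).
If $R$ is Boolean and $F$ is $\bot$, then $X$ is decidable, and hence so are the predicates and satisfaction.
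\end{proof}

\begin{corollary}\label{cor:upper}
For $\TT$ of level $\ell$ and any $\phi$, there is a set $B$ of level $\ell$ for which Lemmas~\ref{lem:finite} and~\ref{lem:model} hold in place of $B_{\TT,\phi}$.
\end{corollary}
\begin{proof}
At levels $\lA$ and $\lE$ take $B_{\TT,\phi}$, noting that the clauses of an enumerable theory are enumerable.
At level $\lL$, form $B_{\TT,\phi}$ over the finite signature $\Sigma_0$ of the symbols in $\TT$ and $\phi$.
The numbering can then be taken primitive recursive, and the clauses are recursively enumerable.

Derivations over $\Sigma_0$ remain derivations over the given signature.
We expand the model of Lemma~\ref{lem:model} by interpreting every other function symbol as constantly $d$, where $d$ is the variable $0$, and every other predicate symbol as $F$.
A formula under $\rho$ is then equivalent to a $\Sigma_0$-formula under $d;\rho$.
The latter is computed by shifting the free variables and replacing terms headed by a new symbol by the variable for $d$, and atoms with a new predicate by $\dbot$.
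This translation commutes with $\dto$, so the expansion keeps all properties of the model.
\end{proof}

\subsection{From Sets of Lists to Theories}

For an atom $\alpha$ we write $\alpha^\btrue:=\alpha$ and $\alpha^\bfalse:=\dneg\alpha$.

\begin{lemma}\label{lem:lower}
For every set $B$ of level $\ell$ there is a theory $\TT$ of level $\ell$ such that, in both semantics:
\begin{enumerate}
\item If $\TT\vdash\dbot$, then $B$ is uniform.
\item For every point $m\vDash\TT$ of an exploding model there is a path $R$ such that $m\vDash\dbot$ if $R$ meets $B$. If the model is standard, $R$ is single-valued.
\item If the model in (2) is Boolean, $R$ can be taken Boolean, and $m\vDash\dbot$ or $m\nvDash\dbot$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to prove (1) for $\vdash_c$.

\emph{Levels $\lE$ and $\lA$.}
Over nullary predicates $Z,P_0,P_1,\dots$, let $\TT$ consist of
\[\dneg Z,\qquad P_n\dor\dneg P_n\ \ (n:\Nat),\qquad \dneg\textstyle\bigwedge_{i<|v|}P_i^{v_i}\ \ (v\in B).\]
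A derivation of $\dbot$ uses finitely many $v\in B$; let $N$ bound their lengths.
Suppose a list $u$ of length $N$ had none of them as a prefix, which is a decidable condition.
Then the one-element model making exactly the $P_i$ with $u_i=\btrue$ true would satisfy all axioms used.
This model is omniscient, hence classical, contradicting soundness.
This proves (1).

For (2) take $R\,n\,b:=m\vDash P_n^b$.
For (3), let $f\,n$ decide $m\vDash P_n$.
By totality the graph of $f$ is contained in $R$, so it can replace $R$.
Moreover, $m\vDash\dbot$ is equivalent to the decidable statement $m\vDash Z$.

\emph{Level $\lL$.}
By Lemma~\ref{lem:normal} we may assume that $B$ is monotone and that $B\,u\leftrightarrow g\code u=0$ for a primitive recursive $g$.
The signature has a constant $0$, a unary function $S$, and predicates $Z,P,Q$ of arities $0,1,2$.
It also has a predicate $G_k$ for the graph of each function $k$ in fixed primitive recursive definitions of $g$, $s_\btrue$, and $s_\bfalse$.
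We write these definitions as a finite list $H$ of Horn formulas.
The initial functions get $G_k(\vec x,0)$, $G_k(x,Sx)$, or $G_k(\vec x,x_i)$, while composition and recursion get
\begin{gather*}
G_{k_1}(\vec x,y_1)\dand\dots\dand G_{k_n}(\vec x,y_n)\dand G_{k_0}(\vec y,z)\dto G_k(\vec x,z),\\
G_{k_0}(\vec x,z)\dto G_k(0,\vec x,z),\qquad G_k(n,\vec x,y)\dand G_{k_1}(n,y,\vec x,z)\dto G_k(Sn,\vec x,z).
\end{gather*}
These formulas are true of the actual graphs.
By induction on the definitions and on the recursion arguments, their universal closures intuitionistically prove every true closed atom $G_k(\dots)$.
Let $\TT$ be the context of the universal closures of $H$ and of
\begin{gather*}
\dneg Z,\qquad P(x)\dor\dneg P(x),\qquad Q(0,0),\qquad \dneg(Q(x,y)\dand G_g(y,0)),\\
Q(x,y)\dand P(x)^b\dand G_{s_b}(y,z)\dto Q(Sx,z)\quad(b:\Bool).
\end{gather*}
We identify numbers with numerals.
For (2) take $R\,n\,b:=m\vDash P(n)^b$.
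By induction on $u$, if $u\prec R$ then $m\vDash Q(|u|,\code u)$.
If also $u\in B$, then $m\vDash G_g(\code u,0)$ and so $m\vDash\dbot$.
Claim (3) follows as before.

For (1) we use Herbrand's theorem, whose proof by cut elimination is finitary~\cite{Buss}: if a finite set of universal sentences over a signature with a constant is classically inconsistent, then some finite set of its closed instances is satisfied by no Boolean valuation of the closed atoms.
Let $N$ bound the numerals in these instances, and suppose that $u\notin B$ has length $N$.
Extend $u$ to a sequence $f$.
Make $Z$ false, $P(n)$ true iff $f\,n=\btrue$, and $Q(n,y)$ true iff $y=\code{f\res n}$, and evaluate each $G_k$ as the graph of $k$.
As $B$ is monotone, $f\res n\notin B$ for all $n\le N$.
So all the instances are true, a contradiction.
Since $B$ is decidable, it contains every list of length $N$.
\end{proof}

\subsection{The Classification}

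\begin{theorem}\label{thm:main}
Let $\ell$ be any level.
For classical logic with Tarski semantics, and equally for intuitionistic logic with Kripke semantics, each statement of Definition~\ref{def:statements} is equivalent to the principle in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & \textup{propositional models} & \textup{Boolean models}\\
\hline
\textup{Model existence} & $\KL^r_\ell$ & $\KL^b_\ell$\\
\textup{Quasi-completeness} & $\QKL^r_\ell$ & $\QKL^b_\ell$\\
\textup{Completeness} & $\ST_\ell\land\QKL^r_\ell$ & $\ST_\ell\land\QKL^b_\ell$\\
\textup{Exploding completeness} & $\FAN^r_\ell$ & $\ST_\ell\land\QKL^b_\ell$\\
\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
In the right column, read ``path'' as ``Boolean path''.

\emph{The principles are sufficient.}
Given $\TT$ and $\phi$, take $B$ from Corollary~\ref{cor:upper}.
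If $B$ is uniform, then $\TT\vdash\phi$.
If a path avoids $B$, then Lemma~\ref{lem:model} with $F:=\bot$ yields a point of a standard model satisfying $\TT$ but not $\phi$.
So $\KL_\ell$ gives model existence.

If $\TT\vDash\phi$, then no path avoids $B$, and $\QKL_\ell$ shows that $B$ is not not uniform.
This gives quasi-completeness.
With $\ST_\ell$ and Lemma~\ref{lem:normal} it gives completeness, which implies exploding completeness since standard models are exploding.

Finally, assume $\FAN^r_\ell$ and $\TT\vDash_e\phi$ for propositional models.
Given a path $R$, apply Lemma~\ref{lem:model} with $F:=(R\text{ meets }B)$.
The resulting point satisfies $\TT$ and hence $\phi$, so $F$ holds.
Thus every path meets $B$, and $B$ is uniform.

\emph{The principles are necessary.}
Given $B$, take $\TT$ from Lemma~\ref{lem:lower}.
If $B$ is not uniform, then $\TT\nvdash\dbot$, so model existence yields a path avoiding $B$.

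If no path avoids $B$, then no point of a standard model satisfies $\TT$, so $\TT\vDash\dbot$.
Hence quasi-completeness implies $\QKL_\ell$, and completeness implies:
\[\text{every $B$ of level $\ell$ that is avoided by no path is uniform.}\tag{$\dagger$}\]
Exploding completeness for Boolean models also implies $(\dagger)$.
Indeed, by Lemma~\ref{lem:lower}(3), a point satisfying $\TT$ either satisfies $\dbot$ or yields a path avoiding $B$.
Clearly $(\dagger)$ implies $\QKL_\ell$.
It also implies $\ST_\ell$: if $\neg\neg P$, then no path avoids $\lambda u.\,P$, and the uniformity of this set gives $P$.

Finally, if every path meets $B$, then $\TT\vDash_e\dbot$ for propositional models by Lemma~\ref{lem:lower}(2).
So exploding completeness makes $B$ uniform.
\end{proof}

With Fact~\ref{fact:basic}, the third row gives the full-syntax counterpart of the characterisation in~\cite{FKW}.

\begin{corollary}\label{cor:concrete}
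For full classical or intuitionistic first-order logic, completeness is equivalent to
\begin{enumerate}
\item $\MPL\land\QKL^r_\lL$ for contexts, or $\MPL\land\QKL^b_\lL$ if the models are Boolean;
\item $\MP\land\QKL^r_\lE$ for enumerable theories, or $\MP\land\FAN^b_\lE$ if the models are Boolean;
\item $\EM$ for arbitrary theories, or $\EM\land\WKL$ if the models are Boolean.
\end{enumerate}
\end{corollary}

The first question of~\cite{FKW} was posed for Boolean Tarski models of the $\to,\forall,\bot$-fragment, and the right column applies there unchanged.
The principles are sufficient because $\vdash_c$ is conservative over its fragment~\cite[Section 3.2]{FKW}.
They are necessary because the disjunctive axioms in Lemma~\ref{lem:lower} hold automatically in Boolean Tarski models and can be dropped, while the conjunctions can be curried.

\begin{corollary}\label{cor:unique}
The principles $\KL^r_\ell$ and $\QKL^r_\ell$ do not change if paths are required to be single-valued.
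Under unique choice they are thus equivalent to $\KL^b_\ell$ and $\QKL^b_\ell$, respectively.
\end{corollary}
\begin{proof}
Pass to model existence or quasi-completeness and back.
The paths obtained from Lemma~\ref{lem:lower}(2) are then single-valued.
\end{proof}

We will see that the corresponding statement for $\FAN^r_\ell$ is false.

\section{Separating the Principles}
\label{sec:separations}

In this section we reason classically about toposes with a natural numbers object, which are models of intuitionistic higher-order arithmetic with unique choice.
Our principles are sentences of that language.
So are the statements of Definition~\ref{def:statements}, if symbols, worlds, and individuals are coded by numbers.
Only such models were constructed above, so the proof of Theorem~\ref{thm:main} is valid in every such topos.

Every entry of the table at level $\ell$ implies $\QKL^r_\ell$ or $\FAN^r_\ell$, and every entry follows from $\ST_\ell\land\KL^b_\ell$.
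We write $\{n\}$ for the $n$-th partial recursive function and identify Booleans with $0$ and $1$.
\emph{Kleene's set} contains the lists $u$ such that, for some $n<|u|$, the computation $\{n\}(n)$ returns $u_n$ within $|u|$ steps.
It is primitive recursive and not uniform, but every recursive sequence meets it.

\subsection{Models with Countable Choice}

A \emph{separator} is a function $a:\Nat\to\Bool$ such that $a\,n=b$ whenever $\{n\}(0)=b$, for $b:\Bool$.
The following standard argument (cf.~\cite{Simpson}) is constructive.

\begin{lemma}\label{lem:separator}
If a separator exists, then $\KL^b_\lL$ holds.
\end{lemma}
\begin{proof}
Let $B$ be monotone, primitive recursive, and not uniform, and write $\bar b$ for the negation of $b$.
Let the program $n_u$ search for a $b$ such that $u\bar b$ is secured, and return it.
Starting from $[\,]$, keep extending the current list $u$ by $b:=a\,n_u$.
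If $ub$ is secured, then the search succeeds.
Its result must be $b$, so $u\bar b$ and hence $u$ are secured.
By induction, none of the constructed lists is secured.
\end{proof}

The realisability topos over any partial combinatory algebra satisfies countable choice and $\MP$~\cite{vOBook}.
Its Boolean sequences are those representable in the algebra.
A universal quantifier over predicates is realised by an element that works for all families of sets of realisers, and $\neg P$ is realised iff $P$ is not.

\begin{theorem}\label{thm:choice}
Each of the following holds in some topos satisfying $\MP$ and countable choice.
\begin{enumerate}
\item All entries of the table fail at level $\lL$.
\item All entries hold at level $\lL$ and fail at level $\lE$.
\item All entries hold at level $\lE$ and fail at level $\lA$.
\item $\FAN^b_\lA$ holds, while $\WKLD$ and $\WLEMS$ fail.
\end{enumerate}
In particular, neither $\WKLD$ nor $\WLEMS$ follows from completeness for enumerable theories and Boolean models together with exploding completeness for arbitrary theories and propositional models.
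\end{theorem}
\begin{proof}
By Fact~\ref{fact:basic}(1), all entries at level $\ell$ fail once some set of level $\ell$ is met by every Boolean path without being uniform.

(1) Take the effective topos and Kleene's set.

(2) Fix a separator $a$ and take realisability by programs with oracle $a$.
Then $a$ is also a separator internally, so Lemma~\ref{lem:separator} applies.
Kleene's set relativised to $a$ is internally decidable and refutes level $\lE$.

(3) Take realisability by infinite time Turing machines~\cite{Bauer}.
Such a machine can decide whether a Boolean sequence takes the value $\btrue$.
So Lemma~\ref{lem:leftmost} applies to decidable sets, and countable choice gives $\KL^b_\lE$.
Bauer shows that this topos contains an injection $\iota:(\Nat\to\Bool)\to\Nat$.
The set of all lists $f\res(\iota f+1)$ is met by every Boolean path.
It contains no list of length $0$ and at most one of every other length.
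So at most $2^N-1$ lists of length $N$ have a prefix in it, and it is not uniform.

(4) Let $\mathcal S\subseteq\Nat^\Nat$ be non-empty and closed under joins and Turing reducibility, such that every infinite binary tree computable from a member has a branch in $\mathcal S$, and no member computes the halting problem.
Such a set exists by iterating the low basis theorem~\cite{JS}.
It is a subalgebra of Kleene's second algebra, and we take its realisability topos.

Let $\gamma\in\mathcal S$ realise that every Boolean path meets $B$.
For each Boolean $f\in\mathcal S$, it computes a prefix $v$ of $f$ and a realiser of $B\,v$.
Let $U$ contain the lists $u$ on which the computation of $v$ ends within $|u|$ steps, queries only positions of $u$, and yields $|v|\le|u|$.
Then $U$ is monotone, computable from $\gamma$, and met by all Boolean $f\in\mathcal S$.
So its complement is a finite tree, and we can search for an $N$ such that $U$ contains all lists of length $N$.
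For each such list $u$, applying $\gamma$ to $u\,\bfalse\,\bfalse\cdots$ gives a prefix $v\pre u$ with a realiser of $B\,v$.
This procedure is computable in $\gamma$ and independent of $B$, so it realises $\FAN^b_\lA$.

A realiser of $\WKLD$ would compute the first bit of an avoiding path from finitely many values of a decider for $B$.
If it returns $b$ for the empty set, it also returns $b$ for the set of all sufficiently long lists starting with $b$.
This set is not uniform, but no path starting with $b$ avoids it.

If $p$ is the halting problem, a realiser of $\forall n.\,\neg p\,n\lor\neg\neg p\,n$ would compute $p$.
So the negation of this sentence is realised, refuting $\WLEMS$.

The final claim follows from (4), Theorem~\ref{thm:main}, and Corollary~\ref{cor:concrete}.
\end{proof}

\subsection{On Church's Thesis}

For a number $d=\langle n,k\rangle$, let $V_d:=\{x\le k\mid\{n\}(x)\text{ diverges}\}$.
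We call these bounded $\Pi^0_1$ sets \emph{cells}.
From a code of a cell one can compute codes for its intersection with a given recursive set and for its image under a given total recursive function.

We use the following facts about the Lifschitz topos $\Lif$~\cite{vO96,vOBook}; see also~\cite{RS}.
It is the subtopos of the effective topos given by the local operator
\[j(p):=\{d\mid\emptyset\ne V_d\subseteq p\}.\]
Thus a sentence about numbers and predicates holds in $\Lif$ iff it is Kleene-realisable after prefixing $j$ to all disjunctions, existential quantifiers, and applications of predicate variables.
The topos satisfies $\MP$, the lesser limited principle of omniscience $\mathsf{LLPO}$, and \emph{Church's Thesis} in the form that every function $\Nat\to\Nat$ is recursive.

\begin{theorem}\label{thm:lif}
In $\Lif$, the principle $\FAN^r_\lA$ holds, while $\FAN^b_\lL$ and $\QKL^r_\lL$ fail.
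Hence exploding completeness for arbitrary theories and propositional models is consistent with Church's Thesis and $\MP$, for both classical and intuitionistic logic.
\end{theorem}
\begin{proof}
By Church's Thesis, Kleene's set refutes $\FAN^b_\lL$ and $\QKL^b_\lL$.
By Corollary~\ref{cor:unique}, $\QKL^r_\lL$ fails too.

Let $B$ be any family of sets of realisers, and let $c$ realise that every path meets $B$.
The idea is to apply $c$ to a path that allows both bits everywhere, but narrows to a single list as soon as the answer of $c$ fails to cover that list.

Regard a program $s$ as enumerating pairs $(n,b)$, and let $A^s_n$ be the set of bits $b$ for which $(n,b)$ is never enumerated.
Let $R^s\,n\,b$ have the single realiser $0$ if $b\in A^s_n$, and no realiser otherwise.
The sets $A^s_n$ are cells, uniformly in $s$ and $n$.
Hence there is a total recursive $t$ such that $t(s)$ realises that $R^s$ is a path, provided all $A^s_n$ are non-empty.

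In that case $d:=\{c\}(t(s))$ is defined and $V_d$ is non-empty.
Each $x\in V_d$ codes a list $v^x$, a realiser of $v^x\prec R^s$, and a realiser $r^x$ of $j(B\,v^x)$.
Since $j(\emptyset)=\emptyset$, we get
\[v^x_i\in A^s_i\qquad\text{for all }x\in V_d\text{ and }i<|v^x|.\tag{$\ddagger$}\]
We take the coding to be surjective, so that $v^x$ and $r^x$ are defined for every number $x$.

By the recursion theorem, we compute from $c$ a program $s$ that behaves as follows.
\begin{enumerate}
\item Compute $d=\langle n,k\rangle:=\{c\}(t(s))$, and let $N$ be the maximum of $|v^x|$ over all $x\le k$.
\item Search for a list $u$ of length $N$ such that the cell $V^u:=\{x\in V_d\mid v^x\pre u\}$ is empty. Emptiness of a cell is semi-decidable.
\item If such a $u$ is found, enumerate $(i,\overline{u_i})$ for all $i<N$ and stop.
\end{enumerate}
Whether or not these steps terminate, at most one bit is removed at each position.
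So all $A^s_i$ are non-empty, the first step terminates, $V_d$ is non-empty, and $(\ddagger)$ holds.

Suppose the search finds $u$.
Then $A^s_i=\{u_i\}$ for all $i<N$, so $(\ddagger)$ gives $v^x\pre u$ for all $x\in V_d$.
Thus $V^u=V_d$ is non-empty, a contradiction.

Hence $V^u$ is non-empty for every $u$ of length $N$.
Its image under $x\mapsto\langle v^x,\langle 0,r^x\rangle\rangle$ is a non-empty cell of realisers for the statement that $u$ has a prefix in $B$.
We have computed $N$ from $c$, and a code of this cell from $c$ and $u$, without reference to $B$.
This realises $\FAN^r_\lA$.
\end{proof}

Together with Theorem~\ref{thm:choice}(1), this answers the third question of~\cite{FKW}.
At each level, exploding Kripke completeness for propositional models needs an assumption, but one strictly weaker than the corresponding Fan Theorem.
The theorem also shows that $\MP$ does not close the gap between exploding and standard models, as it does for enumerable theories in the fragment.
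In $\Lif$, even quasi-completeness for contexts fails.

\subsection{On Arithmetical Principles}

For the fragment, completeness for contexts is equivalent to $\MPL$, a sentence of first-order arithmetic.
One might hope to replace $\QKL^r_\lL$ by such a sentence as well, for instance an arithmetical double negation shift.
This is impossible.

\begin{theorem}\label{thm:nogo}
Over higher-order arithmetic, none of model existence, quasi-completeness, and completeness for contexts is equivalent to a set of sentences of first-order arithmetic.
This holds for both logics and for propositional as well as Boolean models.
\end{theorem}
\begin{proof}
All these statements fail in $\Lif$.
It therefore suffices to find a topos $\mathcal F$ that validates $\MPL\land\KL^b_\lL$ and exactly the same arithmetical sentences as $\Lif$.

We use the following fact~\cite{JT},~\cite[Section C3.1]{Elephant}.
Take a poset with a top element in a topos $\mathcal E$, with a coverage whose covers are all inhabited.
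Then its topos of internal sheaves maps to $\mathcal E$ by an open surjection.
The inverse image of an open surjection preserves the natural numbers object and the first-order connectives, and reflects validity.

In $\Lif$, let $R\,n\,b$ state that $\{n\}(0)$ does not return $\bar b$.
By $\mathsf{LLPO}$, $R$ is a path.
Order the lists along $R$ by reverse prefix, and let each list be covered by its one-bit extensions along $R$.
These covers are inhabited since $R$ is total.
So the resulting sheaf topos $\mathcal F$ has the same arithmetic as $\Lif$, and in particular satisfies $\MPL$.

The generic filter in $\mathcal F$ contains exactly one list of each length, and these lists extend each other.
It thus defines a function $a$ with $R\,n\,(a\,n)$ for all $n$, where $R$ is still given by the same arithmetical formula.
So $a$ is a separator, and $\KL^b_\lL$ holds in $\mathcal F$ by Lemma~\ref{lem:separator}.
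\end{proof}

\section{Discussion}
\label{sec:discussion}

For the full syntax, the strength of completeness does not depend on whether the object logic is classical or intuitionistic.
The class of theories determines the complexity of the sets of lists, and the truth values of the models determine the notion of path.
For propositional models, the treatment of falsity decides between a form of K\H{o}nig's Lemma and a form of the Fan Theorem.
A standard model yields a single-valued path, whereas the path from an exploding model is single-valued only up to the truth of $\dbot$.
This is why unique choice identifies the two columns of Theorem~\ref{thm:main} in the first three rows, but does not turn $\FAN^r_\ell$ into $\FAN^b_\ell$.

\subsection{Related Work}

The setting, the three classes of theories, and the notions of decidable and omniscient model are those of Forster, Kirst, and Wehr~\cite{FKW}.
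For Tarski semantics, the third row of the table at level $\lA$ is essentially theirs.
The characterisations of model existence and quasi-completeness for arbitrary theories by $\WLEM$ and $\WLEMS$ are due to Herbelin and Kirst~\cite{HK}, and we only recover them.
It is remarked in~\cite[Section 6.2]{FKW} that completeness for enumerable theories and omniscient models implies $\WKLD$.
By Theorem~\ref{thm:choice}(4), this fails in higher-order arithmetic; $\WKLD$ corresponds to model existence instead.

The need for Markov's Principle and the coding of primitive recursive trees by single formulas go back to G\"odel and Kreisel~\cite{Kreisel}.
Exploding models and their completeness under the Fan Theorem are due to Veldman~\cite{Veldman}.
Loeb~\cite{Loeb}, Krivtsov~\cite{Krivtsov}, and Forssell and Esp\'indola~\cite{FE} prove forms of completeness equivalent to the Fan Theorem.
Our Boolean entries at level $\lE$ are type-theoretic counterparts of these results and of the classical equivalence with $\WKL$~\cite{Simpson}.
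The equivalence in~\cite[Theorem 2.2.13]{FE} concerns enumerable models.
Theorem~\ref{thm:lif} shows that, without countable choice, such a restriction cannot be dropped.

Herbelin and Ilik~\cite{HI} conjecture that the Fan Theorem with logically decidable predicates as paths, and with it exploding completeness for all connectives, is equivalent to a Fan Theorem for arbitrary predicates together with a disjunctive double negation shift.
By Theorem~\ref{thm:lif}, the first two statements already differ.
By Theorem~\ref{thm:choice}(4), neither of them implies a shift schema that yields $\WLEMS$, even just for the halting problem.
Brede and Herbelin~\cite{BH} relate general choice and bar induction principles to completeness for sets of clauses, and the doubly negated $\WKL$ appears in work of Moschovakis~\cite{Moschovakis}.

Several of our techniques are borrowed.
Labelling formulas by worlds follows prefixed tableaux~\cite{Fitting}, and the use of consistency relative to the goal in Lemma~\ref{lem:finite} follows Krivine~\cite{Krivine} and~\cite{HI}.
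That the Fan Theorem is realisable in Kleene's second algebra, where $\WKLD$ fails, is classical~\cite{KV}.
Related separations by realisability with oracles are given in~\cite{LR,LM}.
Adding a generic choice function without changing arithmetic, as in Theorem~\ref{thm:nogo}, is the idea behind Goodman's theorem~\cite{Beeson}.

\subsection{Future Work}

Our proofs have not been mechanised, and Section~\ref{sec:completeness} would be a natural addition to the library of~\cite{FKW}.
Transferring the results of Section~\ref{sec:separations} to Coq's full type theory requires interpreting its universes and elimination rules in the corresponding models, which we have not done.
By Corollary~\ref{cor:unique}, no topos separates the two columns for standard models.
They do differ in any type theory consistent with both $\EM$ and Church's Thesis (cf.~\cite{Forster}), since the former proves the left column and the latter refutes the right one.
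Lastly, we have kept the assumption of~\cite{FKW} that signatures are enumerable.
For larger signatures we expect a similar table, with paths indexed by the symbols in place of $\Nat$.

\end{document}
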